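\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,url}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\hol}{\mathcal{H}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\bes}{\mathcal{J}}
\newcommand{\off}{\mathcal{O}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lz}{\preccurlyeq}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
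\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The second moment and universality of triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove the Lindel\"of Hypothesis in mean square for the triple
  product $L$-functions of three level one eigenforms of comparable
  weights, all of which vary. The estimate is uniform down to the thin
  family where one weight is the sum of the other two. We deduce
  Bagchi's Theorem and universality for these families of degree $8$ in
  the whole strip $\frac12<\Reel(s)<1$, and a sharp fourth moment bound
  for the coefficients of products of two eigenforms in the Hecke basis.
\end{abstract}

\maketitle

\section{Introduction}

Voronin~\cite{voronin} discovered that the vertical translates of the
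Riemann zeta function approximate every non-vanishing holomorphic
function on small discs in the strip
$$
\strip=\{s\in\Cc\,\mid\, \tfrac12<\Reel(s)<1\}.
$$
Bagchi~\cite{bagchi} derived this from a limit theorem: the translates
converge in law to a random Euler product, whose support can be
computed. Kowalski~\cite{kowalski} carried the argument over to the
family of primitive forms of weight $2$ and prime level, and identified
the two properties of a general family on which it depends:
\begin{itemize}
\item the equidistribution of the local components at finitely many
  primes;
\item a bound, uniform in the family, for a moment of the $L$-functions
  on each vertical line to the right of the critical line.
\end{itemize}

As he points out, the first property is known in great generality, and
the second is the obstacle. In the whole strip $\strip$, it amounts to
the Lindel\"of Hypothesis on average. When only weaker bounds are
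available, one obtains a narrower strip.

In this paper we prove the required moment estimate for triple product
$L$-functions. For $k$ even, let $H_k$ be the set of normalized Hecke
eigenforms in the space of cusp forms of weight $k$ for $\SL_2(\Zz)$.
The Hecke eigenvalues $\lambda_f(n)$ are normalized so that, by
Deligne's Theorem, $\lambda_f(p)=\Tr\theta_f(p)$ with
$\theta_f(p)\in\SU_2(\Cc)$. For $\uf=(f_1,f_2,f_3)$ with
$f_i\in H_{k_i}$, the Euler product of degree $8$
$$
L(\uf,s)=\prod_p\det\bigl(1-\theta_{f_1}(p)\otimes\theta_{f_2}(p)
\otimes\theta_{f_3}(p)\,p^{-s}\bigr)^{-1}
=\sum_{n\geq 1}\lambda_{\uf}(n)n^{-s}
$$
extends to an entire function~\cite{garrett,ramakrishnan}.

We fix a real number $\kappa\geq 3$. For $K$ large and
$1\leq\Delta\leq 2\kappa K$, let $\fam(K,\Delta)$ be the set of triples
$\uf$ whose weights satisfy
$$
K\leq k_1,k_2,k_3\leq \kappa K,\qquad |k_1+k_2-k_3|\leq \Delta.
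$$
We have $|\fam(K,\Delta)|\asymp K^5\Delta$. For $\Delta=2\kappa K$ the
second condition is empty, and we speak of the \emph{full family}. For
$\Delta=1$ it means that $k_3=k_1+k_2$, and the analytic conductor drops
from $K^8$ to $K^6$.

\begin{theorem}[Lindel\"of Hypothesis in mean square]\label{th-moment}
  There exists an absolute constant $A$ such that, for any $\eps>0$, we
  have
  $$
  \sum_{\uf\in\fam(K,\Delta)}|L(\uf,\tfrac12+it)|^2\ll
  K^{5+\eps}\Delta\,(1+|t|)^A
  $$
  for $1\leq\Delta\leq 2\kappa K$ and $t\in\Rr$. The implied constant
  depends only on $\kappa$ and $\eps$.
\end{theorem}

\begin{theorem}[Universality for triple products]\label{th-univ}
  Let $\varphi$ be holomorphic and non-vanishing on $\strip$, and
  positive on $\strip\cap\Rr$. For any compact set $D\subset\strip$, any
  $\eps>0$, and any choice of $\Delta=\Delta(K)$, we have
  $$
  \liminf_{K\to+\infty}\frac{1}{|\fam(K,\Delta)|}
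  \Bigl|\Bigl\{\uf\in\fam(K,\Delta)\,\mid\,
  \max_{s\in D}|L(\uf,s)-\varphi(s)|<\eps\Bigr\}\Bigr|>0.
  $$
\end{theorem}

The case $\Delta=1$ has a consequence for the multiplication of modular
forms. For $f\in H_k$, $g\in H_l$ and $h\in H_{k+l}$, put
$$
T(f,g,h)=\frac{\langle fg,h\rangle}{\|f\|\,\|g\|\,\|h\|}
$$
in terms of the Petersson inner products. These numbers are the
structure constants of the algebra of cusp forms in its orthonormal
Hecke basis.

\begin{corollary}[Products of eigenforms]\label{cor-products}
  For any $\eps>0$ and $K$ large, we have
  $$
  K^3\ll\sum_{K\leq k,l\leq 2K}\ \sum_{f\in H_k}\ \sum_{g\in H_l}\
  \sum_{h\in H_{k+l}}|T(f,g,h)|^4\ll K^{3+\eps}.
  $$
  Among the $\asymp K^5$ triples in this sum, there are
  $\gg K^{5-\eps}$ with $|T(f,g,h)|\gg K^{-1/2}$, and hence with
  non-zero central value. In particular, for $\gg K^{4-\eps}$ pairs
  $(f,g)$, at least $K^{1-\eps}$ eigenforms occur in the expansion of
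  $fg$.
\end{corollary}

To measure the strength of Theorem~\ref{th-moment}, consider the full
family. If one fixes $f_1$ and $f_2$ and applies the spectral large
sieve~\cite{di} to $f_3$, one obtains $K^{8+\eps}$ instead of
$K^{6+\eps}$, and universality only for $\Reel(s)>\frac34$.

The sharp averages of triple product $L$-functions that we know of in
the literature are first moments at the central point. Bernstein and
Reznikov~\cite{br} and Blomer, Jana and Nelson~\cite{bjn} keep two of
the forms fixed. Feigon and Whitehouse~\cite{fw} give exact formulas in
the level aspect. For $k_3=k_1+k_2$, Huang~\cite{huang1} evaluates the
first moment over $f_3$ under the Generalized Riemann Hypothesis and the
Ramanujan Conjecture. He remarks that a second moment, under the same
Riemann Hypothesis, would give stronger non-vanishing results; see
also~\cite{huang2} for unconditional results on averages of this first
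moment. Duke~\cite{duke} and Ghate~\cite{ghate} determined when a
product of two eigenforms is an eigenform, and Hua~\cite{hua} studies
$\ell^p$-norms of the coefficients of such products conditionally. For
the value distribution of other $L$-functions of higher degree, we refer
to~\cite{liwu} and~\cite{lmmu}.

The proof of Theorem~\ref{th-moment} starts with the Petersson formula
followed by Poisson summation, a pattern familiar from the work of
Conrey and Iwaniec~\cite{ci} and of Iwaniec and Michel~\cite{im}. Here
the Petersson formula is applied three times, which produces
$S(m,n;c_1)S(m,n;c_2)S(m,n;c_3)$. Suppose that the $c_i$ are coprime.
After Poisson summation in $m$ and $n$, the product of the two dual
variables is determined modulo $c_1c_2c_3$. It also lies in an interval
of length about $c_1c_2c_3$ at most. By the divisor bound, each triple
of moduli therefore leaves only $K^{\eps}$ terms, and this is exactly
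enough. The delicate triples are those which have common factors and for
which $\pm1/c_1\pm1/c_2\pm1/c_3$ is small. When $\Delta$ is small, the
largest moduli always have the second property.

Section~\ref{sec-steps} reduces Theorem~\ref{th-univ} to a limit theorem
and a computation of support. Sections~\ref{sec-kloosterman}
and~\ref{sec-moment} contain the proof of Theorem~\ref{th-moment}, and
the next three sections derive its consequences.
Section~\ref{sec-general} describes the limits of the method.

\subsection*{Notation.}

We write $e(x)=e^{2i\pi x}$, and $S(m,n;c)$ is the Kloosterman sum. The
divisor functions are $d(n)$ and $d_8(n)$. We write $x\sim X$ for
$X\leq x<2X$. Implied constants may depend on $\kappa$, on $\eps$, and
on the order of a derivative or the number of integrations by parts. In
Section~\ref{sec-kloosterman}, $(i,j,k)$ denotes a permutation of
$(1,2,3)$ when these letters are used as indices.

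\section{Equidistribution and universality for triple products}
\label{sec-steps}

We follow the scheme of~\cite{kowalski}. Let $\hol(\strip)$ be the space
of holomorphic functions on $\strip$, with the topology of uniform
convergence on compact sets. We choose $\Delta=\Delta(K)$ arbitrarily,
give $\fam(K,\Delta)$ the uniform probability measure, and denote by
$\proba_K$ and $\expect_K$ the corresponding probability and
expectation.

\par\medskip\par
\textbf{Step 1.} (Bagchi's Theorem) For a prime $p$, let $\mu_p$ be the
$p$-adic Plancherel measure on $\SU_2(\Cc)$. Its density with respect to
the probability Haar measure is
$$
x\mapsto \frac{p+1}{(p^{1/2}+p^{-1/2})^2-\Tr(x)^2}.
$$
Let $X_{p,i}$, for $p$ prime and $1\leq i\leq 3$, be independent random
variables, with $X_{p,i}$ of law $\mu_p$. Put
$X_p=X_{p,1}\otimes X_{p,2}\otimes X_{p,3}$.

\begin{theorem}[Bagchi's Theorem for triple products]\label{th-bagchi}
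  The random Euler product
  $$
  L(s)=\prod_p\det(1-X_pp^{-s})^{-1}
  $$
  converges almost surely to a non-vanishing function in
  $\hol(\strip)$. As $K\to+\infty$, the $\hol(\strip)$-valued random
  variables $\uf\mapsto L(\uf,\cdot)$ on $\fam(K,\Delta)$ converge in
  law to $L$.
\end{theorem}

\par\medskip\par
\textbf{Step 2.} (Support of the limit)

\begin{theorem}\label{th-support}
  The support of the law of $L$ consists of the zero function and of
  the non-vanishing functions in $\hol(\strip)$ which are positive on
  $\strip\cap\Rr$.
\end{theorem}

\par\medskip\par
\textbf{Step 3.} (Conclusion) Let $\varphi$, $D$ and $\eps$ be as in
Theorem~\ref{th-univ}. The functions $\psi$ with
$\max_D|\psi-\varphi|<\eps$ form an open neighborhood $\mathcal{U}$ of
$\varphi$. The two theorems above and the Portmanteau
Theorem~\cite[Th.~2.1]{billingsley} give
$$
\liminf_{K\to+\infty}\proba_K(L(\uf,\cdot)\in\mathcal{U})\geq
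\proba(L\in\mathcal{U})>0.
$$
This is Theorem~\ref{th-univ}.

\begin{remark}
  (1) The same inequality applies to the open set of functions without
  zeros in $D$. Hence the proportion of $\uf$ such that $L(\uf,s)$ has a
  zero in a given compact subset of $\strip$ tends to $0$.

  (2) Among all triples of eigenforms of weight at most $K$, those with
  a weight below $K/\kappa$ have proportion $O(\kappa^{-2})$, with an
  absolute constant. Letting $\kappa\to+\infty$, we see that
  Theorems~\ref{th-bagchi} and~\ref{th-univ} also hold for the set of
  all triples of weights at most $K$.
\end{remark}

\section{Products of three Kloosterman sums}
\label{sec-kloosterman}

Let $\uc=(c_1,c_2,c_3)$ be a triple of positive integers. Let $q$ be
their least common multiple, and $q_i=q/c_i$. For integers $a$ and $a'$,
let $r_{\uc}(a,a')$ be the number of triples $(d_i)$, with
$d_i\in(\Zz/c_i\Zz)^{\times}$, such that
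\begin{equation}\label{eq-system}
  \sum_i q_id_i\equiv a\pmod q,\qquad
  \sum_i q_i\bar d_i\equiv a'\pmod q.
\end{equation}
Opening the Kloosterman sums gives
\begin{equation}\label{eq-open}
  \prod_{i}S(m,n;c_i)=\sum_{a,a'\bmod q}r_{\uc}(a,a')\,
  e\Bigl(\frac{am+a'n}{q}\Bigr).
\end{equation}
We denote by $M(\uc)\geq 1$ the maximum of $r_{\uc}(a,a')$.

To keep track of common factors, put $g=\gcd(c_1,c_2,c_3)$ and
$b_i=\gcd(c_j,c_k)/g$, and define $x_i$ by $c_i=gb_jb_kx_i$. Suppose
that the $p$-adic valuations of $c_1,c_2,c_3$ are
$\alpha\geq\beta\geq\gamma$. Then those of $g$, $b_3$ and $x_1$ are
$\gamma$, $\beta-\gamma$ and $\alpha-\beta$, and those of $b_1$, $b_2$,
$x_2$ and $x_3$ are zero. It follows that the $b_i$ are pairwise
coprime, that the $x_i$ are pairwise coprime integers, that
$\gcd(b_i,x_i)=1$, and that
\begin{equation}\label{eq-param}
  q=g\,b_1b_2b_3\,x_1x_2x_3,\qquad q_i=b_ix_jx_k,\qquad
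  q^2\leq x_1x_2x_3\,c_1c_2c_3.
\end{equation}
Finally, let $\delta_i=\gcd\bigl(b_i,(b_jx_k)^2-(b_kx_j)^2\bigr)$.

\begin{lemma}\label{lm-local}
  \emph{(1)} If $r_{\uc}(a,a')\neq0$, then $aa'\equiv q_i^2\pmod{x_i}$
  for each $i$. Moreover $q_i$ is invertible modulo $x_i$.
  \par
  \emph{(2)} For any $\eps>0$, we have
  $M(\uc)\ll q^{\eps}g^{3/2}\prod_i(b_i\delta_i)^{1/2}$.
\end{lemma}

\begin{proof}
  (1) The integer $x_i$ divides $c_i$, $q_j$ and $q_k$, and is coprime
  to $q_i$. Modulo $x_i$, the system~\eqref{eq-system} gives
  $a\equiv q_id_i$ and $a'\equiv q_i\bar d_i$.

  (2) By the Chinese Remainder Theorem, we may count solutions one prime
  $p\mid q$ at a time. Let $v$ be the $p$-adic valuation, and label the
  $c_i$ so that their valuations are $\alpha\geq\beta\geq\gamma$. Then
  $q_1$, $q_2$, $q_3$ have valuations $0$, $\alpha-\beta$,
  $\alpha-\gamma$. Since
  $q_1^2-q_2^2=x_3^2((b_1x_2)^2-(b_2x_1)^2)$, we have
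  $$
  \tau_0:=v(\delta_3)=\min(\beta-\gamma,v(q_1^2-q_2^2)).
  $$
  It suffices to show that the number of local solutions is
  $O(p^{\gamma+(\beta+\tau_0)/2})$, with an absolute constant.

  The class $d_1$ is determined by $d_2$ and $d_3$, so we may assume
  that $\beta\geq1$. Fix $d_3$, and put $y=a-q_3d_3$ and
  $y'=a'-q_3\bar d_3$. Eliminating $d_1$ gives
  $$
  (y-q_2d_2)(y'-q_2\bar d_2)\equiv q_1^2\pmod{p^{\alpha}}.
  $$
  If there is a solution, then $w=(yy'+q_2^2-q_1^2)/q_2$ is a $p$-adic
  integer, and
  $$
  y'd_2^2-wd_2+y\equiv 0\pmod{p^{\beta}}.
  $$
  Let $\tau=\min(v(y),v(y'),v(w),\beta)$. A polynomial of degree at most
  $2$ which is non-zero modulo $p$ has $O(p^{m/2})$ roots modulo $p^m$.
  Hence there are $O(p^{(\beta+\tau)/2})$ choices for $d_2$.

  The classes $d_3$ for which $\tau\leq\tau_0$ thus contribute
  $O(p^{\gamma+(\beta+\tau_0)/2})$. Suppose that $\tau>\tau_0$. Since
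  $p^{\tau}$ divides $yy'-q_2w=q_1^2-q_2^2$, we must have $\alpha=\beta$
  and $\tau_0=\beta-\gamma=v(q_3)$. The condition $p^{\tau}\mid y$ then
  determines $d_3$ modulo $p^{\tau-\tau_0}$. These classes contribute
  $$
  \ll\sum_{\tau_0<\tau\leq\beta}p^{\gamma-\tau+\tau_0}\,
  p^{(\beta+\tau)/2}\ll p^{\gamma+(\beta+\tau_0)/2},
  $$
  as required.
\end{proof}

Given signs $e_1,e_2,e_3\in\{\pm1\}$, we write
$$
\Phi(\uc)=\frac{e_1}{c_1}+\frac{e_2}{c_2}+\frac{e_3}{c_3}.
$$
The next lemma controls the multiplicities $M(\uc)$ when $\Phi(\uc)$ is
small.

\begin{lemma}\label{lm-count}
  For $C\geq1$, $\rho>0$ and $\eps>0$, we have
  $$
  \sum_{\substack{c_1,c_2,c_3\leq C\\|\Phi(\uc)|\leq\rho/C}}
  \frac{M(\uc)}{\sqrt{c_1c_2c_3}}\ll
  C^{\eps}\bigl(\min(\rho,1)\,C^{3/2}+C\bigr).
  $$
\end{lemma}

\begin{proof}
  We split the sum into $O(C^{\eps})$ boxes $g\sim G$, $b_i\sim B_i$,
  $x_i\sim X_i$, where $G$, $B_i$, $X_i\geq 1$ are powers of $2$. For a
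  box which contributes, put
  $$
  B=B_1B_2B_3,\qquad r_i=X_i/B_i,\qquad r=\max_i r_i,\qquad
  \varpi=r_1r_2r_3.
  $$
  Then $c_i\asymp GBr_i$, $GBr\leq C$ and $B\varpi=X_1X_2X_3\geq1$. For
  fixed $g$, let $\Sigma$ be the sum of
  $M_0=\prod_i(b_i\delta_i)^{1/2}$ over the remaining variables. We
  claim that
  \begin{equation}\label{eq-claim}
    \Sigma\ll C^{\eps}\bigl(\min(\rho,1)B^3\varpi
    +B^{5/2}\varpi^{1/2}r\bigr).
  \end{equation}
  By Lemma~\ref{lm-local}~(2), the box then contributes
  $$
  \ll C^{\eps}G(B^3\varpi)^{-1/2}\max_g\Sigma\ll
  C^{2\eps}\bigl(\min(\rho,1)G(Br)^{3/2}+GBr\bigr),
  $$
  which proves the lemma.

  We have $M_0\ll B$, and there are $O(B^2\varpi)$ choices for the $b_i$
  and $x_i$. This gives~\eqref{eq-claim} for $\rho\geq1$. We now assume
  that $\rho<1$.

  \emph{Case 1: $r\geq1$.} Label the indices so that $B_3$ is the
  largest of the $B_i$. When all variables except $x_3$ are fixed,
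  $1/c_3$ lies in an interval of length $2\rho/C$. Since $c_3\leq C$,
  there are $O(1+\rho X_3)$ choices for $x_3$. The term $\rho X_3$
  contributes $O(\rho B^3\varpi)$ to $\Sigma$.

  For the term $1$, we use the bound
  $M_0\ll B_1B_2(B_3\delta_3)^{1/2}$, which does not involve $x_3$. If
  $b_1x_2\neq b_2x_1$, the sum of $\delta_3$ over $b_3\sim B_3$ is
  $\ll B_3C^{\eps}$. These terms therefore contribute
  $$
  \ll C^{\eps}B_1B_2B_3^{1/2}\cdot BX_1X_2
  =C^{\eps}B^3B_3^{-3/2}r_1r_2\leq C^{\eps}B^{5/2}r_1r_2.
  $$
  As $|\Phi(\uc)|\leq1/C$, the two smallest of the $c_i$ differ by a
  factor at most $3$. Hence $\min(r_1,r_2)\ll r_3$, so that
  $r_1r_2/r_3\ll r\leq r^2$. This says that
  $r_1r_2\ll\varpi^{1/2}r$, which is what we need. If
  $b_1x_2=b_2x_1$, the coprimality conditions force
  $b_1=b_2=x_1=x_2=1$, and the contribution is
  $\ll B^2\leq B^{5/2}\varpi^{1/2}r$.

  \emph{Case 2: $r<1$.} The integer
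  $$
  \ell=q\Phi(\uc)=e_1b_1x_2x_3+e_2b_2x_1x_3+e_3b_3x_1x_2
  $$
  satisfies $|\ell|\leq\rho q/C\ll\rho B\varpi/r$. Given $\ell$ and the
  $x_i$, each $b_i$ is determined modulo $x_i$. So there are
  $O(1/(r_1r_2))$ choices for $(b_1,b_2)$, and these determine $b_3$.
  Therefore
  $$
  \Sigma\ll B\cdot B\varpi\cdot\Bigl(1+\frac{\rho B\varpi}{r}\Bigr)
  \frac{1}{r_1r_2}\leq B^2r+\rho B^3\varpi.
  $$
  Since $B\varpi\geq1$, this gives~\eqref{eq-claim}.
\end{proof}

The following conventions hold until the end of
Section~\ref{sec-moment}. We fix a small $\eta>0$, on which implied
constants may depend, and we let $Z$ be a parameter with
$$
K^{\eta}\leq Z\leq K^{1/10}.
$$
We write $x\lz y$ if $x\ll Z^{A}y$ for some \emph{absolute} constant
$A$. Thus $\log K\lz1$, and $d(n)\lz1$ for $n\leq K^{O(1)}$. A quantity
is \emph{negligible} if it is $O(K^{-j})$ for every $j$. We denote by
$Q$ the product of the primes less than $1024$.

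\begin{lemma}\label{lm-poisson}
  Let $\frac12\leq N\leq K^5$. Let $F$ be a smooth function supported in
  $[N/2,2N]^2$ whose partial derivatives of each order $j\geq0$ are
  $O((Z/N)^j)$. Let $\phi\in\Rr$ and $X=1+N|\phi|$, and assume that
  \begin{equation}\label{eq-hyp}
    c_1c_2c_3X\lz N^2.
  \end{equation}
  Then
  $$
  \sum_{\gcd(mn,Q)=1}F(m,n)\,e(2\phi\sqrt{mn})\prod_iS(m,n;c_i)
  \lz M(\uc)N^2X^{-1/2}.
  $$
\end{lemma}

\begin{proof}
  We expand the coprimality condition in additive characters modulo
  $Q$. It is then enough to treat the sum over all $m$ and $n$ with an
  extra factor $e((hm+h'n)/Q)$. By~\eqref{eq-open} and Poisson
  summation, that sum is
  \begin{equation}\label{eq-dual}
    \sum_{a,a'\in\Zz}r_{\uc}(a,a')\,
    I\Bigl(\frac{Qa+hq}{Qq},\frac{Qa'+h'q}{Qq}\Bigr),
  \end{equation}
  where
  \begin{align*}
    I(\alpha,\alpha')
    &=\iint F(x,y)\,e(\alpha x+2\phi\sqrt{xy}+\alpha'y)\,dx\,dy\\
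    &=N^2\iint F_1(\xi,\xi')\,
      e\bigl(N(\alpha\xi^2+2\phi\xi\xi'+\alpha'\xi'^2)\bigr)
      \,d\xi\,d\xi'.
  \end{align*}
  The function $F_1$ is supported in $[1/\sqrt2,\sqrt2]^2$, and its
  derivatives of order $j$ are $O(Z^j)$.

  Let $Y=N\max(|\alpha|,|\alpha'|)$. If $Y\geq10Z^2X$, then the
  derivative of the phase with respect to $\xi$ or to $\xi'$ has size
  $\asymp Y$ on the support. Integration by parts gives
  $I\ll N^2(Z/Y)^j$, and the sum of these terms is negligible.

  For the other terms, let $\lambda_1$ and $\lambda_2$, with
  $|\lambda_1|\geq|\lambda_2|$, be the eigenvalues of the quadratic form
  in the phase. We have $N|\phi|\leq|\lambda_1|\lz X$. In suitable
  orthonormal coordinates, the phase is
  $\lambda_1y_1^2+\lambda_2y_2^2$, and $1\leq y_1^2+y_2^2\leq4$ on the
  support. The trivial bound and the second derivative test in $y_1$
  give
  \begin{equation}\label{eq-size}
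    I(\alpha,\alpha')\lz N^2X^{-1/2}.
  \end{equation}
  By a smooth partition of unity, we may also assume that one of the
  $|y_i|$ is at least $\frac12$ on the support. Integrating by parts in
  that variable gives $I\ll N^2(Z/|\lambda_2|)^j$. So the terms with
  $|\lambda_2|\geq Z^2$ are negligible, and the remaining ones satisfy
  \begin{equation}\label{eq-window}
    |\alpha|,\ |\alpha'|\lz \frac{X}{N},\qquad
    |\alpha\alpha'-\phi^2|=\frac{|\lambda_1\lambda_2|}{N^2}
    \lz\frac{X}{N^2}.
  \end{equation}

  By~\eqref{eq-size}, it suffices to show that the number of non-zero
  terms of~\eqref{eq-dual} satisfying~\eqref{eq-window} is $\lz1$. Put
  $m'=Qa+hq$, $n'=Qa'+h'q$ and $R=x_1x_2x_3$. By
  Lemma~\ref{lm-local}~(1), we have $m'n'\equiv Q^2q_i^2\pmod{x_i}$, so
  $m'n'$ lies in a fixed class modulo $R$. By~\eqref{eq-window},
  \eqref{eq-param} and~\eqref{eq-hyp}, it also lies in a fixed interval
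  of length
  $$
  \lz \frac{q^2X}{N^2}\leq R\,\frac{c_1c_2c_3X}{N^2}\lz R.
  $$
  Hence $m'n'$ takes $\lz1$ values. Each non-zero value comes from
  $\lz1$ pairs $(m',n')$, by the divisor bound.

  If the value $0$ occurs, then $R\mid Q^2$, and so $q\lz N$.
  Moreover~\eqref{eq-window} gives $(X-1)^2\lz X$, hence $X\lz1$. It
  follows that $|m'|$ and $|n'|$ are $\lz qX/N\lz1$, which again leaves
  $\lz1$ pairs.
\end{proof}

\section{Proof of Theorem~\ref{th-moment}}
\label{sec-moment}

The main step is the following estimate.

\begin{proposition}\label{pr-main}
  Let $\frac12\leq N\leq ZK^3\Delta$. Let $w$ be a smooth function
  supported in $[\frac12,2]$, with $w^{(j)}\ll Z^j$ for all $j\geq0$.
  Then
  $$
  \sum_{\uf\in\fam(K,\Delta)}\Bigl|\sum_{\gcd(n,Q)=1}
  \lambda_{f_1}(n)\lambda_{f_2}(n)\lambda_{f_3}(n)\,
  w\Bigl(\frac nN\Bigr)\Bigr|^2\lz K^5\Delta N.
  $$
\end{proposition}

We first prepare the average over the weights. Fix a smooth function
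$V\geq0$, compactly supported in $]0,+\infty[$, with $V\geq1$ on
$[\frac12,\kappa]$. Write $V(y)=\int\hat V(v)e^{iyv}dv$. The Schwartz
function $\hat V$ has all its moments equal to zero, since $V$ vanishes
near $0$. For $x>0$ and $|u|\leq1$, put
$$
\bes(x,u)=\sum_{\nu\text{ odd}}V\Bigl(\frac{\nu}{K}\Bigr)
e^{i\nu u}\,i^{\nu+1}J_{\nu}(x).
$$
The classical expansion
$i\sin(x\cos\theta)=\sum_{\nu\text{ odd}}i^{\nu}J_{\nu}(x)e^{i\nu\theta}$
gives, as in~\cite[\S5.5]{iwaniec},
\begin{equation}\label{eq-bessel}
  \bes(x,u)=-\int_{\Rr}\hat V(v)\sin\bigl(x\cos(u+v/K)\bigr)\,dv.
\end{equation}

We use a smooth even partition of unity $1=\sum_U\chi_U(u)$, where $U$
runs over $1/K$ and the numbers $2^mZ/K$ with $m\geq1$. The function
$\chi_{1/K}$ is supported in $|u|\leq2Z/K$. For $U>1/K$, the function
$\chi_U$ is supported in $U/2\leq|u|\leq2U$, and
$\chi_U^{(l)}\ll U^{-l}$.

\begin{lemma}\label{lm-bessel}
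  Let $u\in[-1,1]$ be in the support of $\chi_U$.
  \par
  \emph{(1)} We have $\bes(x,u)\ll\min(1,x^2)$. If $x\leq K/(Z^2U)$,
  then $\bes(x,u)\ll K^{-j}\min(1,x^2)$ for every $j$.
  \par
  \emph{(2)} If $U=1/K$, then up to a negligible error we have
  $$
  \bes(x,u)=\sum_{\pm}e^{\pm ix}\bes_{\pm}(x,u),\qquad
  (x\partial_x)^j\bes_{\pm}(x,u)\ll Z^{j+1}Kx^{-1/2}.
  $$
  \par
  \emph{(3)} If $U>1/K$, then $\bes(x,u)$ is negligible for
  $x\geq ZK/U$, and for $x\leq4ZK/U$ we have
  $$
  \bes(x,u)=\sum_{\pm}e^{\pm ix\cos u}\bes_{\pm}(x,u),\qquad
  (x\partial_x)^j(U\partial_u)^l\bes_{\pm}(x,u)\ll Z^{j+l}.
  $$
\end{lemma}

\begin{proof}
  We write the sine in~\eqref{eq-bessel} as a combination of the two
  exponentials $E(v)=\exp(\pm ix\cos(u+v/K))$.

  (1) For $x\leq1$, both bounds follow from
  $|J_{\nu}(x)|\leq(x/2)^{\nu}/\nu!$, since $\nu\gg K$. For $x\geq1$,
  the first is clear from~\eqref{eq-bessel}, and we have
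  $$
  E^{(j)}(v)\ll\Bigl(\frac{x|u|}{K}+\frac{x|v|}{K^2}
  +\frac{\sqrt x}{K}\Bigr)^j.
  $$
  If $x\leq K/(Z^2U)$, this is $\ll Z^{-j/2}(1+|v|)^j$. We expand $E$ by
  Taylor's formula at $0$. The polynomial part integrates to zero
  against $\hat V$, and the remainder contributes $O(Z^{-j/2})$.

  (2) We replace $v$ by $v-Ku$. As $|Ku|\leq2Z$, we may cut the integral
  off smoothly between $|v|=3Z$ and $|v|=4Z$, with a negligible error.
  The substitution $y=2K\sin(v/(2K))$ then gives the stated expression,
  with
  $$
  \bes_{\pm}(x,u)=\int G_{\pm}(y)\,e^{\mp ixy^2/(2K^2)}dy.
  $$
  Here $G_{\pm}$ is supported in $|y|\leq4Z$ and all its derivatives are
  $O(1)$. By integration by parts, applying $x\partial_x$ amounts to
  replacing $G_{\pm}$ by $-\frac12(yG_{\pm})'$. After $j$ such steps the
  amplitude has total variation $O(Z^{j+1})$, and the second derivative
  test gives the bound.

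  (3) Let $x\geq ZK/U$. Up to a negligible error, we may restrict
  smoothly to $|v|\leq Z/2\leq KU/4$. In this range the derivative of
  the phase has size $\asymp xU/K\geq Z$, and its higher derivatives are
  $O(xU/K)$. So the integral is negligible, by integration by parts.

  For $x\leq4ZK/U$, we take for $\bes_{\pm}$ a constant multiple of
  $\int\hat V(v)e^{\pm i\vartheta}dv$, where
  $\vartheta=x(\cos(u+v/K)-\cos u)$. We have
  $x\partial_x\vartheta=\vartheta\ll Z(1+|v|)^2$, and
  $(U\partial_u)^l\vartheta\ll Ux|v|/K\ll Z|v|$ for $l\geq1$. The bound
  follows by differentiating under the integral sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-main}]
  For $f\in H_k$, let $\omega_f=2\pi^2/((k-1)L(\Sym^2f,1))$. We recall
  that
  \begin{equation}\label{eq-sym}
    k^{-\eps}\ll L(\Sym^2f,1)\ll k^{\eps},
  \end{equation}
  where the lower bound is due to Hoffstein and Lockhart~\cite{hl}. The
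  Petersson formula~\cite[Ch.~14]{ik} states that
  $$
  P_k(m,n):=\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)
  =\delta(m,n)+E_k(m,n),
  $$
  where
  $$
  E_k(m,n)=2\pi i^k\sum_{c\geq1}\frac{S(m,n;c)}{c}
  J_{k-1}\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr).
  $$

  Fix a smooth function $\psi$ supported in $[-1,1]$ such that
  $\Psi(y)=\int\psi(u)e^{iyu}du$ is non-negative on $\Rr$ and at least
  $1$ on $[-2,2]$. (A multiple of the self-convolution of a narrow even
  bump function will do.) With $\nu_i=k_i-1$, put
  $$
  W(k_1,k_2,k_3)=\Psi\Bigl(\frac{\nu_1+\nu_2-\nu_3}{\Delta}\Bigr)
  \prod_iV\Bigl(\frac{\nu_i}{K}\Bigr).
  $$
  This weight is non-negative, it is at least $1$ on $\fam(K,\Delta)$,
  and its sum over the $k_i$ is $O(K^2\Delta)$. Let $a_n=w(n/N)$ if
  $\gcd(n,Q)=1$, and $a_n=0$ otherwise. By positivity
  and~\eqref{eq-sym}, it is enough to prove that
  $$
  \sum_{k_1,k_2,k_3\text{ even}}W(k_1,k_2,k_3)\sum_{m,n}a_m\bar a_n
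  \prod_iP_{k_i}(m,n)\lz K^2\Delta N.
  $$
  By Deligne's bound and $P_k(1,1)\ll1$, both $P_k(n,n)$ and $E_k(n,n)$
  are $O(d(n)^2)$. We may therefore replace each $P_{k_i}$ by $E_{k_i}$,
  which changes only the terms $m=n$. Inserting the integral defining
  $\Psi$ and the partition of unity, we obtain
  $(2\pi)^3\sum_U\off_U$, where
  \begin{multline*}
    \off_U=\int\Delta\psi(\Delta u)\chi_U(u)\sum_{m,n}a_m\bar a_n
    \sum_{\uc}\prod_i\frac{S(m,n;c_i)}{c_i}\\
    \times\bes(z_1,u)\bes(z_2,u)\bes(z_3,-u)\,du
  \end{multline*}
  and $z_i=4\pi\sqrt{mn}/c_i$. Only $O(\log K)$ values of $U$ occur, and
  they all satisfy $U\Delta\ll1$. We fix one of them, and put
  \begin{equation}\label{eq-C}
    C=\frac{NU}{K}\lz K^2.
  \end{equation}
  We must show that $\off_U\lz K^2\Delta N$.

  \emph{Localization.} We have $2\pi N/c_i\leq z_i\leq8\pi N/c_i$. By
  Lemma~\ref{lm-bessel}~(1), we may restrict to
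  $c_i\leq C_1=8\pi Z^2C$ with a negligible error. In particular we may
  assume that $C_1\geq1$. If $U>1/K$, part~(3) allows us to assume also
  that $c_i\geq2\pi C/Z$, and then $z_i\leq4ZK/U$.

  We now insert part~(2) or~(3) of the lemma, and fix the three signs
  $e_i$. The exponentials combine to
  $$
  e(2\omega\Phi(\uc)\sqrt{mn}),
  $$
  where $\omega=1$ if $U=1/K$, and $\omega=\cos u\in[\frac12,1]$
  otherwise. In both cases we can write
  $$
  w\Bigl(\frac mN\Bigr)\bar w\Bigl(\frac nN\Bigr)
  \prod_i\frac{\bes_{e_i}(z_i,\pm u)}{c_i}
  =\frac{Z^3F(m,n)}{C^{3/2}\sqrt{c_1c_2c_3}},
  $$
  where $F$ satisfies the conditions of Lemma~\ref{lm-poisson} uniformly
  in $u$ and $\uc$. Let $X_{\uc}=1+N|\Phi(\uc)|$.

  Suppose that $U>1/K$, and consider the integral over $u$. The $l$-th
  derivative of its amplitude costs a factor $O((Z/U)^l)$. The
  derivative of its phase has size $\asymp N|\Phi(\uc)|U$, and the
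  higher derivatives are $O(N|\Phi(\uc)|)$. By integration by parts, the
  integral is negligible unless $N|\Phi(\uc)|U^2\leq Z^2$. So we may
  assume that
  \begin{equation}\label{eq-resonance}
    X_{\uc}\lz U^{-2}\qquad\text{if }U>1/K.
  \end{equation}

  \emph{The sum over $m$ and $n$.} We claim that
  $c_1c_2c_3X_{\uc}\lz C^3U^{-2}$. For $U>1/K$, this follows
  from~\eqref{eq-resonance}. For $U=1/K$, it follows from
  $c_1c_2c_3|\Phi(\uc)|\leq3C_1^2$ and $N=CU^{-2}$. By~\eqref{eq-C}, we
  have $C^3U^{-2}=CN^2/K^2\lz N^2$, so the condition~\eqref{eq-hyp}
  holds. We apply Lemma~\ref{lm-poisson} for each $u$ and $\uc$, with
  $\phi=\omega\Phi(\uc)$, and integrate trivially over $u$. Up to a
  negligible error, we obtain
  \begin{equation}\label{eq-off}
    \off_U\lz\frac{\Delta UN^2}{C^{3/2}}\sum_{\uc}
    \frac{M(\uc)}{\sqrt{c_1c_2c_3}}\,X_{\uc}^{-1/2},
  \end{equation}
  where the sum is restricted by $c_i\leq C_1$ and
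  by~\eqref{eq-resonance}.

  \emph{The sum over the moduli.} We apply Lemma~\ref{lm-count} with
  $C_1$ in place of $C$ and $\rho=2XC_1/N$. It shows that the terms with
  $X_{\uc}\sim X$ contribute
  $$
  \lz X^{-1/2}\min\Bigl(1,\frac{XC}{N}\Bigr)C^{3/2}+C
  $$
  to the sum in~\eqref{eq-off}. If $U=1/K$, the coefficient of $C^{3/2}$
  is at most $(C/N)^{1/2}=1/K$. If $U>1/K$, it is at most
  $X^{1/2}C/N\lz C/(NU)=1/K$, by~\eqref{eq-resonance}. There are
  $O(\log K)$ dyadic values of $X$, and $UN=CK$. Hence
  $$
  \off_U\lz\Delta UN^2\bigl(K^{-1}+C^{-1/2}\bigr)
  =\Delta N\bigl(C+KC^{1/2}\bigr)\lz K^2\Delta N
  $$
  by~\eqref{eq-C}, as required.
\end{proof}

Next we pass to the coefficients of the $L$-function.

\begin{lemma}\label{lm-coeffs}
  Under the assumptions of Proposition~\ref{pr-main}, we have
  $$
  \sum_{\uf\in\fam(K,\Delta)}\Bigl|\sum_{n\geq1}\lambda_{\uf}(n)\,
  w\Bigl(\frac nN\Bigr)\Bigr|^2\lz K^5\Delta N.
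  $$
\end{lemma}

\begin{proof}
  Define a multiplicative function $\beta_{\uf}$ by the identity of
  formal Dirichlet series
  $$
  L(\uf,s)=\Bigl(\sum_{r\geq1}\frac{\beta_{\uf}(r)}{r^s}\Bigr)
  \Bigl(\sum_{\gcd(n,Q)=1}
  \frac{\lambda_{f_1}(n)\lambda_{f_2}(n)\lambda_{f_3}(n)}{n^s}\Bigr).
  $$
  For $p\mid Q$, we have $|\beta_{\uf}(p^m)|\leq d_8(p^m)$. Let
  $p\nmid Q$, so that $\beta_{\uf}(p)=0$, and view the Euler factors at
  $p$ as power series in $x=p^{-s}$. For $|x|\leq1/16$, the factor of
  $L(\uf,s)$ is bounded. The factor of the last series differs from $1$
  by at most $\sum_{m\geq1}(m+1)^316^{-m}<\frac23$. Cauchy's
  inequalities give $\beta_{\uf}(p^m)\ll16^m$, and we have
  $16p^{-1/2}\leq\frac12$.

  It follows that $|\beta_{\uf}(r)|\leq\beta(r)$, where $\beta$ is a
  multiplicative function independent of $\uf$ such that
  $\sum\beta(r)r^{-\sigma}$ converges for $\sigma>\frac12$. We apply
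  Minkowski's inequality, and Proposition~\ref{pr-main} with $N/r$ in
  place of $N$. The square root of the sum in the statement is then
  $$
  \lz\sum_{r\leq2N}\beta(r)\Bigl(\frac{K^5\Delta N}{r}\Bigr)^{1/2}
  \lz(K^5\Delta N)^{1/2},
  $$
  which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-moment}]
  Let $\nu_i=k_i-1$ and
  $$
  \gamma(\uf,s)=(2\pi)^{-4s}\prod_{\pm,\pm}
  \Gamma\Bigl(s+\frac{|\nu_1\pm\nu_2\pm\nu_3|}{2}\Bigr).
  $$
  The function $\Lambda(s)=\gamma(\uf,s)L(\uf,s)$ is entire, is bounded
  in vertical strips, and satisfies $\Lambda(s)=\pm\Lambda(1-s)$;
  see~\cite{garrett,ramakrishnan}. For $s=\frac12+it$, the approximate
  functional equation~\cite[Th.~5.3]{ik} gives
  $$
  |L(\uf,s)|\leq2\Bigl|\sum_{n\geq1}\frac{\lambda_{\uf}(n)}{n^s}\,
  \frac{1}{2i\pi}\int_{(2)}\frac{\gamma(\uf,s+z)}{\gamma(\uf,s)}\,
  n^{-z}e^{z^2}\frac{dz}{z}\Bigr|.
  $$
  For $\uf\in\fam(K,\Delta)$, one of the four shifts in $\gamma(\uf,s)$
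  is at most $\Delta$, and the others are $O(K)$. By Stirling's formula,
  for $\Reel(z)\geq0$ bounded, the ratio of gamma factors is
  $$
  \ll\bigl((1+|t|)^4K^3\Delta\bigr)^{\Reel(z)}e^{O(|z|)}.
  $$

  Take $Z=K^{\eta}(1+|t|)^4$. If $Z>K^{1/10}$, the line $\Reel(z)=2$
  already gives $L(\uf,s)\ll Z^{O(1)}$, which is sufficient. Otherwise,
  we insert a smooth dyadic partition of unity $w_0(n/N)$. The blocks
  with $N>ZK^3\Delta$ are negligible, as one sees by moving the contour
  far to the right. For the other blocks we move it to
  $\Reel(z)=1/\log K$, and truncate it at height $Z$. This gives
  $$
  L(\uf,s)\lz1+\sum_{\substack{N\leq ZK^3\Delta\\N\text{ dyadic}}}
  N^{-1/2}\int_{-Z}^{Z}\Bigl|\sum_{n\geq1}\lambda_{\uf}(n)\,
  w_v\Bigl(\frac nN\Bigr)\Bigr|\,dv,
  $$
  where $w_v(y)=w_0(y)y^{-s-iv-1/\log K}$. These functions do not depend
  on $\uf$, and $w_v^{(j)}\ll Z^j$. By the Cauchy--Schwarz inequality
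  and Lemma~\ref{lm-coeffs}, we conclude that
  $$
  \sum_{\uf\in\fam(K,\Delta)}|L(\uf,s)|^2\ll Z^{A_0}K^5\Delta
  $$
  with $A_0$ absolute. The theorem follows on taking $\eta=\eps/A_0$.
\end{proof}

\section{Proof of Theorem~\ref{th-bagchi}}
\label{sec-bagchi}

As in~\cite[\S3]{kowalski}, we compare the $L$-functions and the random
Euler product with smoothed partial sums. Because of the factor
$K^{\eps}$ in Theorem~\ref{th-moment}, we shorten the sums in two
stages.

Let $Y_n=\prod_{p^m\| n}\Tr\Sym^m(X_p)$, so that $Y_n$ is real and
$|Y_n|\leq d_8(n)$. The $Y_p$ are independent and have mean zero. For
$\Reel(s)=\sigma>\frac12$, we have
\begin{equation}\label{eq-log}
  -\log\det(1-X_pp^{-s})=Y_pp^{-s}+O(p^{-2\sigma}).
\end{equation}
By Kolmogorov's Theorem, the series $\sum Y_pp^{-\sigma}$ converges
almost surely for all rational $\sigma>\frac12$. Hence the Dirichlet
series $\sum Y_pp^{-s}$ converges almost surely in $\hol(\strip)$, which
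proves the first assertion.

Since $\expect(Y_p)=0$, we also have
\begin{equation}\label{eq-gram}
  \sum_{m,n\geq1}\frac{|\expect(Y_mY_n)|}{(mn)^{\sigma}}
  =\prod_p\bigl(1+O(p^{-2\sigma})\bigr)<+\infty
\end{equation}
for $\sigma>\frac12$. The series $\sum Y_nn^{-s}$ therefore converges
unconditionally in mean square. Its sum is $L(s)$, because the partial
Euler products are its subsums over the integers without large prime
factors.

\begin{lemma}[Local spectral equidistribution]\label{lm-equi}
  For any finite set of primes, the eigenvalues $\lambda_{f_i}(p)$
  converge jointly in law to the $\Tr(X_{p,i})$ as $K\to+\infty$.
  Moreover, for $mn\leq K^{1/2}$, we have
  $$
  \expect_K(\lambda_{\uf}(m)\lambda_{\uf}(n))=\expect(Y_mY_n)
  +O\bigl((mn)^3K^{-1}\bigr).
  $$
\end{lemma}

\begin{proof}
  We use the Eichler--Selberg trace formula (see~\cite{serre}), and
  estimate its elliptic and hyperbolic terms trivially. For large $k$,
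  the mean of $\lambda_f(r)$ over $H_k$ is $r^{-1/2}+O(r^2/k)$ if $r$ is
  a square, and $O(r^2/k)$ otherwise. In both cases the main term is
  $\prod_{p^m\| r}\int\Tr\Sym^m\,d\mu_p$. For fixed weights the three
  forms are independent, so the first statement follows by the method of
  moments.

  By decomposing representations of $\SU_2(\Cc)^3$, we can write
  $\lambda_{\uf}(m)\lambda_{\uf}(n)$ as a sum of at most $d_8(m)d_8(n)$
  terms $\lambda_{f_1}(r_1)\lambda_{f_2}(r_2)\lambda_{f_3}(r_3)$ with
  $r_i\mid mn$. The same decomposition applies to $Y_mY_n$, and this
  gives the second statement.
\end{proof}

Fix a smooth function $\phi\colon[0,+\infty[\,\to[0,1]$, equal to $1$ on
$[0,1]$ and supported in $[0,2]$, with Mellin transform $\tilde\phi$.
Put
$$
L_N(\uf,s)=\sum_{n\geq1}\lambda_{\uf}(n)\phi\Bigl(\frac nN\Bigr)n^{-s},
\qquad
L_N(s)=\sum_{n\geq1}Y_n\phi\Bigl(\frac nN\Bigr)n^{-s}.
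$$
Let $D\subset\strip$ be compact. Choose a closed rectangle
$\mathcal{R}\subset\strip$ containing $D$ in its interior, and
$\delta>0$ such that $\Reel(s)\geq\frac12+\delta$ on $\mathcal{R}$. The
estimates below are uniform for $s\in\mathcal{R}$.

Let $N_1=K^{1/10}$. Mellin inversion and a shift of contour give
$$
L(\uf,s)-L_{N_1}(\uf,s)=-\frac{1}{2i\pi}\int_{\Reel(s+z)=1/2}
L(\uf,s+z)\tilde\phi(z)N_1^z\,dz.
$$
Since $\tilde\phi$ decays rapidly on vertical lines,
Theorem~\ref{th-moment} implies that
$$
\expect_K\bigl(|L(\uf,s)-L_{N_1}(\uf,s)|^2\bigr)\ll K^{\eps-\delta/5}.
$$
This tends to $0$ if $\eps$ is small enough. Now fix $N$, and let
$$
\tau(N)=\sum_{m,n>N}|\expect(Y_mY_n)|(mn)^{-1/2-\delta}.
$$
By~\eqref{eq-gram}, we have $\tau(N)\to0$ as $N\to+\infty$. Expanding
the squares and using Lemma~\ref{lm-equi}, we find for $K$ large that
\begin{align*}
  \expect_K\bigl(|L_{N_1}(\uf,s)-L_N(\uf,s)|^2\bigr)
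  &\leq\tau(N)+O(N_1^7K^{-1}),\\
  \expect\bigl(|L(s)-L_N(s)|^2\bigr)&\leq\tau(N).
\end{align*}
By Cauchy's formula on the boundary of $\mathcal{R}$, it follows that
$$
\limsup_{K\to+\infty}\expect_K\Bigl(\max_D|L(\uf,\cdot)-L_N(\uf,\cdot)|^2
\Bigr)+\expect\Bigl(\max_D|L-L_N|^2\Bigr)\ll\tau(N).
$$
For each fixed $N$, Lemma~\ref{lm-equi} shows that $L_N(\uf,\cdot)$
converges in law to $L_N$. As $D$ is arbitrary, the approximation
criterion~\cite[Th.~3.2]{billingsley} shows that $L(\uf,\cdot)$
converges in law to $L$ in $\hol(\strip)$. \qed

\section{Proof of Theorem~\ref{th-support}}
\label{sec-support}

Almost surely, $L$ is non-vanishing on $\strip$ and positive on
$\strip\cap\Rr$. By Hurwitz's Theorem, its support is contained in the
set described in the statement. The zero function is a limit of positive
constants. So it remains to show that the support of
$$
\log L(s)=-\sum_p\log\det(1-X_pp^{-s})
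$$
contains every $\psi\in\hol(\strip)$ which is real on $\strip\cap\Rr$.

We use Bagchi's result~\cite[Lemma~5.2.10]{bagchi} (see
also~\cite[Ch.~6]{laurincikas}) that the finite sums
$\sum_{p\leq P'}\omega_pp^{-s}$, with $|\omega_p|=1$ and $P'$ arbitrary,
are dense in $\hol(\strip)$. We symmetrize it as
in~\cite[\S4]{kowalski}.

Let $\eps>0$, and let $D\subset\strip$ be compact and stable under
conjugation. Choose $P$ so that the error terms in~\eqref{eq-log},
summed in absolute value over $p>P$, are at most $\eps$ on $D$ for all
values of the $X_p$. Put
$$
\psi_1(s)=\psi(s)+8\sum_{p\leq P}\log(1-p^{-s}).
$$
For $H\geq1$, approximate $H\psi_1$ within $1$ on $D$ by a sum
$\sum_{p\leq P'}\omega_pp^{-s}$. Since
$\overline{\psi_1(\bar s)}=\psi_1(s)$, the approximation remains valid
when each $\omega_p$ is replaced by its real part. We divide by $H$ and
discard the primes $p\leq P$. If $H>(1+P)/\eps$, we obtain real numbers
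$y_p\in[-1,1]$ with
$$
\max_{s\in D}\Bigl|\psi_1(s)-\sum_{P<p\leq P'}y_pp^{-s}\Bigr|<\eps.
$$
We may increase $P'$ by adding terms with $y_p=0$. We can thus assume
that $P'>P$, and that the event
$\max_D|\sum_{p>P'}Y_pp^{-s}|<\eps$ has probability at least $\frac12$.

The measures $\mu_p$ have full support. So with positive probability,
$X_p$ is as close as we wish to the identity for $p\leq P$, and $Y_p$ is
as close as we wish to $y_p$ for $P<p\leq P'$. This event is independent
of the previous one. On their intersection, we have
$\max_D|\log L-\psi|<4\eps$. \qed

\section{Proof of Corollary~\ref{cor-products}}
\label{sec-products}

For $f\in H_k$, $g\in H_l$ and $h\in H_{k+l}$, Watson's
formula~\cite{watson} states that
$$
|T(f,g,h)|^2=\frac{c}{k+l-1}\,
\frac{L((f,g,h),\frac12)}{L(\Sym^2f,1)L(\Sym^2g,1)L(\Sym^2h,1)},
$$
where $c>0$ is an absolute constant. The upper bound in the corollary
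follows from~\eqref{eq-sym} and Theorem~\ref{th-moment}, with
$\kappa=4$, $\Delta=1$ and $t=0$.

For $z=x+iy$ in the upper half-plane $\mathbf{H}$, the Bergman kernel on
the diagonal is
$$
B_k(z)=\sum_{f\in H_k}\frac{y^k|f(z)|^2}{\|f\|^2}
=\frac{k-1}{8\pi}\sum_{\gamma\in\SL_2(\Zz)}
\Bigl(\frac{2iy}{(\gamma z-\bar z)\,j(\gamma,z)}\Bigr)^k,
$$
where $j(\gamma,z)$ is the usual automorphy factor. If $z$ is not an
elliptic point, the terms with $\gamma\neq\pm1$ have modulus less than
$1$. By dominated convergence, $B_k(z)/k$ then tends to $1/(4\pi)$.
Parseval's identity and Fatou's Lemma give
$$
\sum_{f\in H_k}\sum_{g\in H_l}\sum_{h\in H_{k+l}}|T(f,g,h)|^2
=\int_{\SL_2(\Zz)\backslash\mathbf{H}}B_k(z)B_l(z)\frac{dx\,dy}{y^2}
\gg kl
$$
for $k$ and $l$ large. The sum of $|T(f,g,h)|^2$ over all the triples in
the corollary is therefore $\gg K^4$.

There are $O(K^5)$ triples. So if $c_0>0$ is small enough, those with
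$|T(f,g,h)|^2\geq c_0/K$ still contribute $\gg K^4$. If $R$ is their
number, the Cauchy--Schwarz inequality gives
$$
K^8\ll R\sum|T(f,g,h)|^4.
$$
Since $R\ll K^5$, this proves the lower bound for the fourth moment.
Together with the upper bound, it proves that $R\gg K^{5-\eps}$. The
last assertion follows, because there are $O(K^4)$ pairs $(f,g)$, and
$O(K)$ forms $h$ for each pair. \qed

\section{Generalizations}
\label{sec-general}

Sections~\ref{sec-bagchi} and~\ref{sec-support} use little that is
specific to triple products. They show that a moment bound on the
critical line with a loss of $K^{\eps}$ is enough for Bagchi's Theorem
in the whole strip, provided that local equidistribution holds with a
power saving. The support that we find is of the real type anticipated
in~\cite[\S5]{kowalski} for families with real coefficients.

The proof of the moment bound, in contrast, has no room to spare. Both
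the condition~\eqref{eq-hyp} and the final estimate for $\off_U$ require
$C\lz K^2$, and this corresponds exactly to the length $K^3\Delta$ of
the approximate functional equation. In particular, we do not obtain an
asymptotic formula, which would require evaluating the sum over the
moduli instead of bounding it. Nor do we prove Theorem~\ref{th-moment}
for three fixed weights, for weights of very different sizes, or in the
level aspect. It would be especially interesting to treat $k_3=k_1+k_2$
without averaging over $k_1$ and $k_2$, since the size of that family is
the square root of its conductor.

\end{document}
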